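\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{exple}[thm]{Example}
\newtheorem*{rmk}{Remark}

\newcommand\demo{\leavevmode\unskip\nobreak\hfill\quad$\Diamond$}
\newcommand\R{\mathbb{R}}
\newcommand\om{\omega}
\renewcommand\phi{\varphi}
\newcommand\Int{\operatorname{Int}}
\newcommand\Vol{\operatorname{Vol}}

\title[A short proof of recognition through capacities]{A short proof of the recognition theorem for symplectic capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guggisberg and Ziltener showed that generalized capacities distinguish any two non-isomorphic compact, 1-connected, exact symplectic manifolds that have a boundary component of negative helicity. We give a short and self-contained proof of their theorem, in its full generality of differential form categories. It consists of one estimate for one boundary component, and the fact that a finite set has no accumulation point.

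A small addition to the argument shows that 1-connectedness is not needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

The subject of this article is the extent to which a manifold with a differential form is determined by its capacities. We work in the setting of \cite{GZ22}, which we first recall. Fix integers $k\geq1$ and $n\geq2$. Manifolds are smooth and may have boundary.

\begin{definition*}[form category]
Let $\Omega^{kn,k}$ be the category of pairs $(M,\om)$ consisting of a $kn$-dimensional manifold and a $k$-form on it. A morphism
\[\phi:(M,\om)\hookrightarrow(M',\om')\]
is a smooth embedding satisfying $\phi^*\om'=\om$.\footnote{Its image may touch $\partial M'$.} A \emph{$(kn,k)$-form category} is a subcategory of $\Omega^{kn,k}$ that is invariant under the rescalings $(M,\om)\mapsto(M,a\om)$, $a>0$, and contains every isomorphism starting at one of its objects.
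\end{definition*}

\begin{definition*}[capacity, recognition]
Let $\mathcal{C}$ be a form category. A \emph{(generalized) capacity} on $\mathcal{C}$ consists of a rescaling-invariant set $\mathcal{O}_0$ of objects that meets every isomorphism class of $\mathcal{C}$, and a function $c:\mathcal{O}_0\to[0,\infty]$, such that
\begin{itemize}
\item $c(M,\om)\leq c(M',\om')$ whenever $\mathcal{C}$ contains a morphism from $(M,\om)$ to $(M',\om')$,
\item $c(M,a\om)=a\,c(M,\om)$ for all $a>0$.
\end{itemize}
The capacities \emph{recognize objects} iff any two non-isomorphic objects of $\mathcal{C}$ lie in the domain of a capacity that takes different values on them.
\end{definition*}

\begin{rmk}[domain of a capacity]
The set $\mathcal{O}_0$ is there only to avoid proper classes. Any two given objects lie in such a set: add them to a set of representatives of the isomorphism classes and take all rescalings. When comparing two objects, we tacitly use a domain of this kind.\demo
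\end{rmk}

\begin{definition}[admissible pair, volume, helicity]\label{def:helicity}
We call an object $(M,\om)$ of $\Omega^{kn,k}$ \emph{admissible} iff $M$ is compact and $\om$ is exact and \emph{maxipotent}, i.e., its $n$-th exterior power $\om^n$ has no zeros. In this case we orient $M$ by $\om^n$, give $\partial M$ the boundary orientation, and set
\[\Vol(M,\om):=\int_M\om^n.\]
Let $N$ be a (possibly empty) union of connected components of $\partial M$. Its \emph{helicity} is
\[h(N):=\int_N\alpha\wedge\om^{n-1},\]
where $\alpha$ is a primitive of the pullback of $\om$ to $N$. The choice of $\alpha$ does not matter, see Appendix \ref{sec:helicity}.
\end{definition}

\begin{exple}[embedding and volume capacities]\label{exple:cap}
For every object $(M,\om)$ the formula
\[c_{(M,\om)}(M',\om'):=\sup\big\{a>0\,\big|\,\exists\,\phi:(M,a\om)\hookrightarrow(M',\om')\big\}\]
defines a capacity, where $\sup\emptyset:=0$. The identity map shows that $c_{(M,\om)}(M,\om)\geq1$.

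A morphism $\phi:(M,a\om)\hookrightarrow(M',\om')$ between admissible pairs preserves the orientations. Therefore
\begin{equation}\label{eq:volume}
\Vol(M',\om')-a^n\Vol(M,\om)=\int_{M'\setminus\phi(M)}(\om')^n\geq0.
\end{equation}
In particular, $\Vol^{1/n}$ is a capacity on every form category whose objects are admissible.
\end{exple}

K.~Cieliebak, H.~Hofer, J.~Latschev, and F.~Schlenk \cite[Section 3.6, Question 2]{CHLS07} asked whether the capacities recognize objects in a given category of symplectic manifolds. They noted that this is so for ellipsoids and for four-dimensional polydiscs. Y.~Guggisberg and F.~Ziltener found the following answer, whose symplectic case is $k=2$. Our main purpose is to give a short proof of it.

\begin{thm}[recognition of objects, {\cite[Theorem 5]{GZ22}}]\label{thm:recognition}
Let $\mathcal{C}$ be a $(kn,k)$-form category. Suppose that each of its objects is admissible and 1-connected\footnote{That is, connected and simply connected.} and has a boundary component of negative helicity. Then the capacities on $\mathcal{C}$ recognize objects.
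\end{thm}

The proof rests on the following observation. Let $M$ and $M'$ have the same volume $V$, and let $N$ be a component of $\partial M$ with $h(N)<0$. If $(M,a\om)$ embeds into $(M',\om')$, then by Stokes' Theorem the interval
\begin{equation}\label{eq:interval}
J_a:=\big[a^nh(N),\;a^nh(N)+(1-a^n)V\big]
\end{equation}
contains the helicity of some union of components of $\partial M'$. There are only finitely many such unions. As $a$ increases to $1$, the interval $J_a$ shrinks to the point $h(N)$ without containing it. Hence there is no embedding with $a$ slightly less than $1$. If the capacities of $M$ and $M'$ agree, then there must therefore be one with $a=1$, and this is an isomorphism.

\begin{rmk}[earlier work]
The only earlier proof of Theorem \ref{thm:recognition} that we know is the one in \cite{GZ22}. It composes embeddings in both directions and studies the partition of the boundary components induced by the resulting self-embedding. For this it relies on two lemmas of D.~Joksimovi\'c and F.~Ziltener \cite[Lemmas 47 and 49]{JZ21}. Its key step \cite[Lemma 9]{GZ22} constructs a permutation of the components of positive helicity, shows that this permutation preserves helicity, and deduces that the partition separates these components from the negative ones. The observation above replaces that step. We need no self-embedding, partition, or permutation.

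We do follow \cite{GZ22} in using the embedding capacity and in deducing surjectivity from equality of volumes. The estimate in Lemma \ref{lemma:estimate} below is a two-sided form of the helicity inequality of \cite{JZ21}, and it could be derived from the two lemmas just mentioned. We prove it directly, adapting the standard argument by which a closed 1-form shows that a hypersurface separates a simply connected manifold. For shells, helicity and volume were already played off against each other by K.~Zehmisch and F.~Ziltener \cite[Theorems 1.1 and 1.2]{ZZ13}, who attribute the second of these examples to J.~Latschev.\demo
\end{rmk}

Theorem \ref{thm:recognition} fails without compactness, and also without the helicity hypothesis \cite[Section 4]{GZ22}. Our second result, which to our knowledge is new, says that the situation is different for 1-connectedness.

\begin{prop}[1-connectedness can be dropped]\label{prop:drop}
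Theorem \ref{thm:recognition} remains true if the objects of $\mathcal{C}$ are assumed neither to be connected nor to be simply connected.
\end{prop}

The reason is that two compact manifolds that almost fill each other have the same number of components and the same amount of first cohomology supported in the interior. This serves as a substitute for 1-connectedness.

\subsection*{Organization of the article}
Section \ref{sec:thm} contains the proof of Theorem \ref{thm:recognition}. Proposition \ref{prop:drop}, which plays no role in that proof, is treated in Section \ref{sec:prop}. Appendix \ref{sec:helicity} recalls why Definition \ref{def:helicity} makes sense.

\section{Proof of Theorem \ref{thm:recognition}}\label{sec:thm}

We deduce the theorem from the following estimate.

\begin{lemma}[helicity estimate]\label{lemma:estimate}
Let $(M,\om)$ and $(M',\om')$ be admissible, with $M$ connected and $M'$ 1-connected. Let $N$ be a component of $\partial M$, $a>0$, and $\phi:(M,a\om)\hookrightarrow(M',\om')$. Then there is a union $N'$ of components of $\partial M'$, such that
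\begin{equation}\label{eq:estimate}
0\leq h(N')-a^nh(N)\leq\Vol(M',\om')-a^n\Vol(M,\om).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:recognition}]
Let $(M,\om)$ and $(M',\om')$ be objects of $\mathcal{C}$ that are distinguished neither by $\Vol^{1/n}$ nor by $c_{(M,\om)}$. We denote their common volume by $V$ and consider
\[A:=\big\{a>0\,\big|\,\exists\,\phi:(M,a\om)\hookrightarrow(M',\om')\big\}.\]
We have $\sup A=c_{(M,\om)}(M,\om)\geq1$ by assumption, and $A\subseteq(0,1]$ by \eqref{eq:volume}. Hence $\sup A=1$.

Choose a component $N$ of $\partial M$ with $h(N)<0$. By Lemma \ref{lemma:estimate}, for every $a\in A$ the interval $J_a$ in \eqref{eq:interval} meets the finite set
\[S:=\big\{h(N')\,\big|\,N'\text{ is a union of components of }\partial M'\big\}.\]
For $a<1$ we have $a^nh(N)>h(N)$, so $J_a$ lies strictly to the right of $h(N)$. Both of its endpoints tend to $h(N)$ as $a\to1$. Thus $J_a\cap S=\emptyset$, and hence $a\notin A$, for all $a<1$ close enough to $1$. Since $\sup A=1$, it follows that $1\in A$.

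This means that there exists $\phi:(M,\om)\hookrightarrow(M',\om')$. By \eqref{eq:volume} the open set $M'\setminus\phi(M)$ has volume zero, so it is empty. Being a surjective embedding, $\phi$ is a diffeomorphism. It is thus an isomorphism in $\Omega^{kn,k}$, and therefore in $\mathcal{C}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:estimate}]
By the inverse function theorem, $\phi$ maps $\Int M:=M\setminus\partial M$ diffeomorphically onto an open subset of $\Int M'$. Hence
\[P:=M'\setminus\phi(\Int M)\]
is closed and contains $\partial M'$.

Choose a smooth function $f:M\to\R$ that equals $1$ near $N$ and $0$ near $\partial M\setminus N$. Then $df$ has compact support in $\Int M$. Its push-forward therefore extends by zero to a closed 1-form $\phi_*df$ on $M'$ that vanishes near $P$. Since $M'$ is simply connected, there is a function $g:M'\to\R$ with
\begin{equation}\label{eq:dg}
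dg=\phi_*df.
\end{equation}
In particular, $g$ is locally constant near $P$. Since $d(g\circ\phi)=df$ and $M$ is connected, after adding a constant to $g$ we have
\begin{equation}\label{eq:gf}
g\circ\phi=f.
\end{equation}

\begin{claim}\label{claim:01}
On $P$ the function $g$ takes only the values $0$ and $1$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:01}]
The set $E:=\{x\in P\,|\,g(x)\neq0,1\}$ is open and closed in $P$, since $g|_P$ is locally constant. In particular, it is closed in $M'$. By \eqref{eq:gf} it misses $\phi(\partial M)$, so it lies in the open set $M'\setminus\phi(M)\subseteq P$. Hence it is also open in $M'$. Since $M'$ is connected and $E$ misses $\phi(M)$, it follows that $E=\emptyset$.
\end{proof}

Let $N'$ be the union of those components of $\partial M'$ on which $g=1$. By Claim \ref{claim:01}, $g$ vanishes on the other ones. Choose a primitive $\alpha'$ of $\om'$ and set $\beta:=\alpha'\wedge(\om')^{n-1}$. Then $\alpha:=a^{-1}\phi^*\alpha'$ is a primitive of $\om$, and $\phi^*(g\beta)=a^nf\alpha\wedge\om^{n-1}$. Stokes' Theorem on $M'$ and on $M$ gives
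\[\int_{M'}d(g\beta)=h(N'),\qquad\int_{\phi(M)}d(g\beta)=\int_{\partial M}\phi^*(g\beta)=a^nh(N).\]
We subtract these equalities. Since $d\beta=(\om')^n$, and $dg=0$ outside $\phi(M)$, we obtain
\[h(N')-a^nh(N)=\int_{M'\setminus\phi(M)}g\,(\om')^n.\]
Claim \ref{claim:01} and \eqref{eq:volume} now yield \eqref{eq:estimate}.
\end{proof}

\section{Proof of Proposition \ref{prop:drop}}\label{sec:prop}

\begin{proof}[Proof of Proposition \ref{prop:drop}]
Let $(M,\om)$ and $(M',\om')$ be objects of $\mathcal{C}$ that are distinguished by none of the capacities $\Vol^{1/n}$, $c_{(M,\om)}$, $c_{(M',\om')}$. Then they have the same volume $V$, and there exist morphisms
\[\phi:(M,a\om)\hookrightarrow(M',\om'),\qquad\psi:(M',b\om')\hookrightarrow(M,\om)\]
with $a,b\in(0,1]$ as close to $1$ as we wish. Let $v>0$ be the least volume of a connected component of $M$ or $M'$. We fix $\psi$ with $(1-b^n)V<v$.

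The proof of Theorem \ref{thm:recognition} used 1-connectedness only through Lemma \ref{lemma:estimate}, and it needed that lemma only for $a$ close to $1$. It therefore suffices to prove the conclusion of the lemma for every $\phi$ as above with $(1-a^n)V<v$. Fix such a $\phi$ and a component $N$ of $\partial M$, and choose $f$ as in the proof of the lemma.

\begin{claim}\label{claim:components}
The map $\phi$ induces a bijection from the set of components of $M$ to that of $M'$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:components}]
By \eqref{eq:volume} the complement of $\phi(M)$ has volume less than $v$. Hence $\phi$ induces a surjection on components. The same holds for $\psi$. The two finite sets of components thus have the same cardinality, and the claim follows.
\end{proof}

\begin{claim}\label{claim:exact}
The form $\phi_*df$ is exact.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:exact}]
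For a compact manifold $X$ let $Z(X)$ be the space of closed 1-forms that vanish near $\partial X$, and let $H(X)$ be its image in the first de Rham cohomology of $X$. The space $H(X)$ is finite-dimensional.

Pushing forward and extending by zero defines a linear map $\phi_*:Z(M)\to Z(M')$ satisfying $\phi^*\phi_*=\operatorname{id}$. Hence $\phi^*$ maps
\[L:=\big\{[\phi_*\theta]\,\big|\,\theta\in Z(M)\big\}\subseteq H(M')\]
onto $H(M)$, and therefore
\[\dim H(M)\leq\dim L\leq\dim H(M').\]
The same reasoning for $\psi$ gives $\dim H(M')\leq\dim H(M)$. So the three dimensions agree, and $\phi^*$ is injective on $L$. Since $df\in Z(M)$ and $\phi^*[\phi_*df]=[df]=0$, we conclude that $[\phi_*df]=0$.
\end{proof}

The connectivity hypotheses entered the proof of Lemma \ref{lemma:estimate} in three places, which we now go through. First, a function $g$ satisfying \eqref{eq:dg} exists by Claim \ref{claim:exact}. Second, by Claim \ref{claim:components} we can achieve \eqref{eq:gf} by adding a constant to $g$ on each component of $M'$. Third, the set $E$ in the proof of Claim \ref{claim:01} is open and closed in $M'$ and misses $\phi(M)$. It is empty, because by Claim \ref{claim:components} the set $\phi(M)$ meets every component of $M'$. The rest of that proof applies unchanged and gives \eqref{eq:estimate}.
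\end{proof}

\appendix
\section{Helicity}\label{sec:helicity}

For completeness we include the standard argument showing that helicity does not depend on the primitive (cf.~\cite[Lemma 21]{GZ22}). This is where the assumption $n\geq2$ is used. Let $N$ be as in Definition \ref{def:helicity}, and let $\alpha$ and $\alpha+\gamma$ be two primitives of the pullback of $\om$ to $N$. Then $\gamma$ is closed, so on $N$ we have
\[\gamma\wedge\om^{n-1}=(-1)^{k-1}d\big(\gamma\wedge\alpha\wedge\om^{n-2}\big).\]
Since $N$ is compact and has no boundary, this form integrates to zero over $N$.

\end{document}
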